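\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Maj}{Maj}
\newcommand{\Skew}{\textsc{Skew}}
\newcommand{\eps}{\epsilon}
\newcommand{\pmo}{\{\pm 1\}}
\newcommand{\inorm}[1]{\left\| #1 \right\|_\infty}
\newcommand{\x}{\mathbf{x}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Counting Minimal Skewed Subcubes with One Moment Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\psi$ be a distribution on the Boolean hypercube. A subcube is skewed
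if its probability under $\psi$ is far from its probability under the uniform
distribution, and it is minimal if no larger subcube accounts for the
difference. Gopalan, Levin and Wieder bounded the number of minimal skewed
subcubes of codimension at most $k$ in terms of the max norm of $\psi$,
independently of the dimension. Their proof combines recursive search
procedures with the hypercontractive inequality.

We give a short elementary proof, with explicit constants. It restricts to a
single subcube and computes a single moment, and it treats positive and
negative skew together.
\end{abstract}

\section{Introduction}

Suppose that a distribution $\psi$ on $\pmo^n$ is meant to look uniform on
every small set of coordinates, and that we want a list of the places where it
does not. The natural entries for this list are subcubes, obtained by fixing
at most $k$ coordinates, that are too likely or too unlikely under $\psi$.
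Gopalan, Levin and Wieder \cite{GLW20} introduced this problem, with
applications to fairness and anomaly detection in mind.

The full list can be very long for an uninteresting reason: one biased
coordinate can skew every subcube that fixes it. They therefore keep only the
\emph{minimal} skewed subcubes, whose skew exceeds that of every larger
subcube by a margin. Their main theorem says that this list is short whenever
no single point is too likely under $\psi$. The purpose of this paper is to
prove that theorem from first principles.

\section{Our Results}

Let $\inorm{\psi}$ be $2^n$ times the largest probability of a point. Below,
$\gamma$ is the magnitude of the skew, $\sigma$ is its sign, and $\eps$ is the
relative margin. The formal definitions, which are those of \cite{GLW20},
appear in Section~\ref{sec:defs}.

\begin{theorem}\label{thm:main}
Let $\psi$ be a distribution on $\pmo^n$, and let $k \geq 1$, $\gamma > 0$,
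$\eps \in (0,1]$ and $\sigma \in \pmo$. The number of
$(\sigma\gamma,\eps)$-minimal skewed subcubes of codimension at most $k$ is at
most
\[
\left( \frac{24k}{\eps^2}\Bigl(1+\frac{2}{\gamma}\Bigr)^2
\ln(e\inorm{\psi}) \right)^k .
\]
\end{theorem}

This gives the bound
$k^{O(k)}(\ln(e\inorm{\psi})\poly(1/\eps,1/\gamma))^k$ of
\cite[Theorem~1]{GLW20}, for both signs and all parameters.\footnote{Statement
numbers and quoted bounds from \cite{GLW20} refer to the arXiv version.}
That paper also states a separate bound for each sign. For negative skew, our
bound is at most $(216k\ln(e\inorm{\psi})/(\eps\gamma)^2)^k$, which implies
their Theorem~7 and removes the $1/(\eps\gamma)$ inside its logarithm. For
positive skew, their Theorem~6 states the bound
$k^{O(k)}(\ln(e\inorm{\psi})/(\eps^2\gamma))^k$. Ours implies this when
$\gamma + 1/\gamma \leq k^{O(1)}$, and we show in Section~\ref{sec:tight} that
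it is false outside that range. We do not revisit the algorithms or the
hardness results of \cite{GLW20}.

The original proof builds each minimal skewed subcube in up to $k$ rounds,
with a different procedure for each sign. Every round guesses a large Fourier
coefficient of a new restriction of $\psi$. The guesses are counted by a
level-$k$ inequality, which is derived from hypercontractivity, and the counts
are multiplied over all sequences of rounds.

We look at the whole list at once. If it is too long, then some subcube $D$
contains many listed subcubes whose additional fixed coordinates are
\emph{spread}, meaning that no set of coordinates occurs too often. By
minimality, all of them are skewed in the same direction relative to $D$. But
the average of their densities is very nearly constant, as a short moment
computation shows, and a distribution of small max norm cannot move its mean
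by much. The only outside tool is Jensen's inequality.

\subsection{Related Work}

We know of no earlier proof of the list-size bound other than that of
\cite{GLW20}. Our proof uses their observation that a minimal skewed subcube
remains skewed after restricting to a parent. The other ingredients also have
precedents; what we add is their combination, in place of the recursion and
the level-$k$ inequality.

Spread measures go back to Talagrand \cite{Tal10}, and passing from a large
family to a spread one by removing a common core is a standard step in work on
sunflowers \cite{ALWZ21}. Cavalar et al.\ \cite{CFMSY26} bound the central
moments of the number of satisfied terms of a spread DNF, exposing the terms
one at a time and tracking their overlaps. Lemma~\ref{lem:moment} is a version
of this count for raw moments, which are easier.

The closest statement we know to Lemma~\ref{lem:avg} is Korten's light
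patterns lemma \cite{Kor26}. It controls the projection of a string of high
min-entropy onto a random, or spread, set of coordinates, and its first form
is proved by hypercontractivity. We need only the average probability of one
pattern. In our proof, changing measure through a high moment is borrowed from
the usual treatment of level-$k$ inequalities \cite[Chapter~9]{OD14}, and
discarding signs inside an even moment is the majorant argument of Hardy and
Littlewood \cite{HL35}. No result from any of these papers is assumed.

\medskip

\textbf{Outline of the paper.} Section~\ref{sec:defs} fixes notation.
Section~\ref{sec:spread} shows that a spread family of subcubes has small
average skew. Section~\ref{sec:comb} deduces Theorem~\ref{thm:main} and then
gives two examples concerning its tightness.

\section{Definitions}\label{sec:defs}

\paragraph{Distributions.}
We write $\mu$ for the uniform distribution on $\pmo^n$, and identify a
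distribution $\psi$ with its density $\psi(x) = 2^n \Pr_{\x\sim\psi}[\x = x]$.
Thus $\psi \geq 0$, $\E_\mu[\psi] = 1$ and
$\inorm{\psi} = \max_x \psi(x) \geq 1$.

\paragraph{Subcubes.}
A subcube $C$ of codimension $j$ consists of the points with prescribed values
on some $j$ coordinates. Any subcube $D \supsetneq C$ is a \emph{parent} of
$C$. For $A \subseteq [n]$, let $C_A$ be the subcube that fixes the
coordinates in $A$ to $1$. The uniform distribution on $C_A$ has density
\[
u_A(x) = \prod_{i \in A}(1+x_i).
\]

\begin{definition}[Skew]
The skew of a subcube $C$ of codimension $j$ is
\[
\Skew_\psi(C) = 2^j \Pr_{\x\sim\psi}[\x \in C] - 1
= \E_{\x \in C}[\psi(\x)] - 1,
\]
where $\x \in C$ is uniform in the last expression. In particular
$\Skew_\psi(C) \geq -1$, and $\Skew_\psi(C_A) = \E_{\psi}[u_A] - 1$.
\end{definition}

\begin{definition}[Minimal skewed subcubes]
Let $\gamma > 0$, $\eps \in (0,1]$ and $\sigma \in \pmo$. A subcube $C$ is a
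$(\sigma\gamma,\eps)$-minimal skewed subcube if
\[
\sigma\,\Skew_\psi(C) \geq \gamma
\qquad\text{and}\qquad
\sigma\,\Skew_\psi(D) \leq (1-\eps)\gamma
\quad\text{for every parent $D$ of $C$.}
\]
For $\sigma = -1$ such a subcube can exist only if $\gamma \leq 1$.
\end{definition}

\begin{definition}[Spread]
A random set $\A \subseteq [n]$ is $R$-spread if
$\Pr[S \subseteq \A] \leq R^{-|S|}$ for every $S \subseteq [n]$.
\end{definition}

\section{Spread Families of Subcubes}\label{sec:spread}

Throughout this section, $\A$ is an $R$-spread random set that always has at
most $k$ elements, and
\[
g(x) = \E_{\A}[u_{\A}(x)]
= 1 + \sum_{S \neq \emptyset} \Pr[S \subseteq \A] \prod_{i \in S} x_i .
\]
We first bound the moments of $g$ under the uniform distribution.

\begin{lemma}\label{lem:moment}
For every integer $q \geq 1$, we have $\E_\mu[g^q] \leq e^{kq^2/(2R)}$.
\end{lemma}
\begin{proof}
Let $\A_1,\dots,\A_q$ be independent copies of $\A$, and let
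$\U_j = \bigcup_{i<j}\A_i$. Since $(1+x_i)^2 = 2(1+x_i)$, we have
$u_U u_A = 2^{|U \cap A|}u_{U \cup A}$. Also $\E_\mu[u_U] = 1$ for every $U$.
Hence
\[
\E_\mu[g^q]
= \E_{\A_1,\dots,\A_q}\ \E_\mu\Bigl[\prod_{j=1}^q u_{\A_j}\Bigr]
= \E_{\A_1,\dots,\A_q}\Bigl[\prod_{j=1}^q 2^{|\U_j \cap \A_j|}\Bigr].
\]
For any fixed set $U$, counting the subsets of $U \cap \A$ gives
\[
\E_{\A}\bigl[2^{|U \cap \A|}\bigr]
= \sum_{S \subseteq U}\Pr[S \subseteq \A]
\leq (1+1/R)^{|U|} \leq e^{|U|/R}.
\]
Apply this to $\A_q, \A_{q-1}, \dots, \A_1$ in turn. As
$|\U_j| \leq (j-1)k$, we get
$\E_\mu[g^q] \leq \prod_{j=1}^q e^{(j-1)k/R} \leq e^{kq^2/(2R)}$.
\end{proof}

This limits the average skew of $C_{\A}$, in either direction, under any
distribution of small max norm.

\begin{lemma}\label{lem:avg}
Let $\theta$ be a distribution on $\pmo^n$ and let
$a = \E_{\A}[\Skew_\theta(C_{\A})]$. For every even $q \geq 2$,
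\[
\ln(1+|a|) \leq \frac{\ln\inorm{\theta}}{q} + \frac{kq}{2R}.
\]
\end{lemma}
\begin{proof}
We have $a = \E_\theta[g-1]$. Choose $s \in \pmo$ with $sa = |a|$, and let
$h = 1 + s(g-1)$. The polynomial $g-1$ has nonnegative coefficients, and every
monomial has mean $0$ or $1$ under $\mu$, so $\E_\mu[(g-1)^j] \geq 0$ for all
$j$. Expanding by the binomial theorem, it follows that
$\E_\mu[h^q] \leq \E_\mu[g^q]$. Since $q$ is even, Jensen's inequality and
Lemma~\ref{lem:moment} give
\[
(1+|a|)^q = \bigl(\E_\theta[h]\bigr)^q \leq \E_\theta[h^q]
\leq \inorm{\theta}\E_\mu[h^q] \leq \inorm{\theta}\, e^{kq^2/(2R)}.
\]
Now take logarithms.
\end{proof}

\section{The Bound on Minimal Skewed Subcubes}\label{sec:comb}

We extract a spread family from a long list, and then restrict to a subcube on
which this family violates Lemma~\ref{lem:avg}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
L = \ln(e\inorm{\psi}) \geq 1, \qquad
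\delta = \frac{\eps\gamma}{2+\gamma} \in (0,1), \qquad
R = \frac{12kL}{\delta^2},
\]
and suppose that there are more than $(2R)^k$ subcubes of the kind being
counted. Each covers at least a $2^{-k}$ fraction of $\pmo^n$, so some point
lies in more than $R^k$ of them. After flipping signs of coordinates, we may
assume that it is $(1,\dots,1)$. These subcubes are then the $C_A$ for $A$ in
a family $\F$ of more than $R^k$ sets, each of size at most $k$.

\emph{Step 1: a spread family.}
Let $d(B)$ be the number of members of $\F$ that contain $B$, and choose
$B \subseteq [n]$ to maximize $R^{|B|}d(B)$. Let $\A$ be a uniformly random
member of $\F$ containing $B$. For $S$ disjoint from $B$, maximality gives
\[
\Pr[S \subseteq \A] = \frac{d(B \cup S)}{d(B)} \leq R^{-|S|},
\]
so $\A \setminus B$ is $R$-spread. Maximality also gives
$R^{|B|}d(B) \geq d(\emptyset) > R^k$, and since $|B| \leq k$ this forces
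$d(B) > 1$. So some member of $\F$ properly contains $B$. Thus $D = C_B$ is a
parent of a minimal skewed subcube, and
$\sigma\,\Skew_\psi(D) \leq (1-\eps)\gamma$.

\emph{Step 2: restricting to $D$.}
Regard $D$ as the cube $\pmo^{[n]\setminus B}$, and define a density on it by
\[
\theta(x) = \frac{1+\psi(x)}{2+\Skew_\psi(D)} \qquad (x \in D).
\]
The denominator is the mean of the numerator over $D$. Adding $1$ to $\psi$
makes this mean at least $1$, so
$\inorm{\theta} \leq 1 + \inorm{\psi} \leq e^L$. For $A \in \F$ containing
$B$, the subcube $C_A$ is the subcube $C_{A \setminus B}$ of $D$, and
\[
1 + \Skew_\theta(C_{A \setminus B})
= \frac{2+\Skew_\psi(C_A)}{2+\Skew_\psi(D)}
\quad
\begin{cases}
\ \geq \dfrac{2+\gamma}{2+\gamma-\eps\gamma} \geq 1+\delta
  & \text{if } \sigma = 1,\\[3mm]
\ \leq \dfrac{2-\gamma}{2-\gamma+\eps\gamma} \leq 1-\delta
  & \text{if } \sigma = -1.
\end{cases}
\]
Hence $\bigl|\E_{\A}[\Skew_\theta(C_{\A \setminus B})]\bigr| \geq \delta$.

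\emph{Step 3: the contradiction.}
Since $L/\delta \geq 1$, there is an even integer $q$ with
$4L/\delta \leq q \leq 6L/\delta$. Lemma~\ref{lem:avg}, applied to $\theta$
and $\A \setminus B$, yields
\[
\ln(1+\delta) \leq \frac{L}{q} + \frac{kq}{2R}
\leq \frac{\delta}{4} + \frac{\delta}{4}.
\]
But $\ln(1+\delta) > \delta/2$ for $\delta \in (0,1)$. So the number of
subcubes is at most $(2R)^k$, which is the stated bound.
\end{proof}

\subsection{Tightness of the bound}\label{sec:tight}

The proof of Theorem~\ref{thm:main} is complete. We end with two examples
showing that its dependence on $\gamma$ and on $\inorm{\psi}$ is of the right
order. The first says that the factor $\gamma^{-2k}$ is needed for small
$\gamma$.

\begin{lemma}\label{lem:small}
For $k \geq 1$, $\gamma \in (0,1/2]$ and $\sigma \in \pmo$, there is a
distribution $\psi$ with $\inorm{\psi} \leq 2$ that has at least
$(6\gamma^2)^{-k}$ many $(\sigma\gamma,1/k)$-minimal skewed subcubes of
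codimension $k$.
\end{lemma}
\begin{proof}
Let $m$ be the largest odd integer with $m \leq 1/(2\gamma^2)$, so that
$m \geq 1/(6\gamma^2)$. Conditioned on one input being $1$, the majority
function $\Maj : \pmo^m \to \pmo$ has mean
$\beta = 2^{1-m}\binom{m-1}{(m-1)/2} \geq 1/\sqrt{2m} \geq \gamma$. Take $k$
blocks $x^{(1)},\dots,x^{(k)}$ of $m$ bits each, and let
\[
\psi(x) = 1 + \frac{\sigma\gamma}{k\beta}\sum_{j=1}^k \Maj(x^{(j)}).
\]
This has mean $1$ and takes values in $[0,2]$. Fixing one bit to $1$ in each
of $\ell$ blocks gives a subcube of skew $\sigma\gamma\ell/k$. So all $m^k$
such subcubes with $\ell = k$ are $(\sigma\gamma,1/k)$-minimal.
\end{proof}

The second example, a diluted form of the point mass used in \cite{GLW20},
says that the bound cannot keep decreasing as $\gamma$ grows.

\begin{lemma}\label{lem:large}
For $1 \leq k \leq n$ and $\gamma \in (0,2^k-1]$, there is a distribution
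$\psi$ on $\pmo^n$ that has at least
$\binom{n}{k} \geq (\ln(e\inorm{\psi})/(2k))^k$ many $(\gamma,1/2)$-minimal
skewed subcubes of codimension $k$.
\end{lemma}
\begin{proof}
Let $\psi$ output $(1,\dots,1)$ with probability $\lambda = \gamma/(2^k-1)$,
and a uniform point otherwise. Then $\Skew_\psi(C_A) = \lambda(2^{|A|}-1)$,
which equals $\gamma$ for $|A| = k$ and is at most $\gamma/2$ for $|A| < k$.
Finally, $\binom{n}{k} \geq (n/k)^k$ and $\ln(e\inorm{\psi}) \leq 2n$.
\end{proof}

The bound $k^{O(k)}(\ln(e\inorm{\psi})/(\eps^2\gamma))^k$ of
\cite[Theorem~6]{GLW20} therefore fails once $1/\gamma$
(Lemma~\ref{lem:small}) or $\gamma$ (Lemma~\ref{lem:large}) exceeds a
sufficiently large polynomial in $k$. The cause is a reversed use of the AM-GM
inequality in their Lemma~7. Replacing $\eps\sqrt{\gamma}/2$ in that lemma by
$\eps\gamma/(1+\gamma)$ repairs the step, and their Theorem~1 is unaffected.

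\end{document}
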